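\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\renewcommand{\c}{{\mathbb C}}
\renewcommand{\o}{{\mathcal O}}
\renewcommand{\r}{{\mathbb R}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\f}{{\mathbb F}}
\newcommand{\simq}{\sim_{\q}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\diffg}{\operatorname{Diff}^*}
\newcommand{\DMR}{{\mathcal{DMR}}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\PP}{{\mathcal P}}

\begin{document}

\title[The fundamental group of the dual complex]{Bounding the fundamental group of the dual complex of Calabi--Yau pairs}
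\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the dual complex of a log Calabi--Yau pair $(X,\Delta)$ has dimension $n-1\geq 2$, then its fundamental group has at most $2^{n+1}-2$ elements, whatever the dimension of $X$. More generally, every finite group of automorphisms of $(X,\Delta)$ has an orbit of at most this size on the dual complex. For finite quotients of $d$-dimensional simple normal crossing pairs whose boundary is the support of an ample divisor, the elements of the fundamental group have order $O(d\log d)$. This is optimal up to the logarithm. If the action on the dual complex is free, the order of the whole group is bounded by a polynomial in $d$.
\end{abstract}

\maketitle

Koll\'ar and Xu \cite{KX} discovered that the covering spaces of the dual complex of a log Calabi--Yau pair come from covers of the pair itself, and deduced a finiteness theorem for the fundamental group. The aim of this paper is to find out how large this group can be.

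\begin{defn}
We work over $\c$. A {\it logCY pair} is a projective, log canonical pair $(X,\Delta)$ with $\Delta$ an effective $\q$-divisor and $K_X+\Delta\simq 0$. Take a dlt modification $(Y,\Delta_Y)$. The dual complex of the reduced part $\Delta_Y^{=1}$ is denoted by $\DMR(X,\Delta)$. It is a crepant birational invariant \cite{dFKX}. The pair has {\it maximal intersection} if $\dim\DMR(X,\Delta)=\dim X-1$.
\end{defn}

Assume that $\dim\DMR(X,\Delta)\geq 2$. By \cite[Thm.2]{KX}, the group $\pi_1\bigl(\DMR(X,\Delta)\bigr)$ is a quotient of $\pi_1(X^{\rm sm})$, its pro-finite completion is finite, and the corresponding covering space is the dual complex of a quasi-\'etale cover of $(X,\Delta)$. Braun's theorem \cite[Thm.2]{Braun} implies that the group itself is finite. Moraga \cite[Cor.1]{Moraga} proved that only finitely many groups occur for a given $\dim X$, without an explicit bound. See \cite{MM} for an overview. Our main result gives an explicit bound that depends only on the dimension of the dual complex.

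\begin{thm}\label{main.thm}
Let $(X,\Delta)$ be a logCY pair with $\dim\DMR(X,\Delta)=n-1\geq 2$.
\begin{enumerate}
\item $\bigl|\pi_1\bigl(\DMR(X,\Delta)\bigr)\bigr|\leq 2^{n+1}-2$.
\item If $(X,\Delta)$ is dlt and has maximal intersection, then the pro-finite completion $\hat\pi_1(X^{\rm sm})$ has order less than $2^{n(n+3)/2}$.
\end{enumerate}
\end{thm}

A proper pair as in \cite{KX} is crepant birational to a projective one, by the MMP in numerical dimension $0$ \cite{Gongyo}. So (1) holds for proper pairs too.

It is asked in \cite[Question 4]{KX} whether $\DMR(X,\Delta)$ is always a finite quotient of a sphere. That property does not bound the fundamental group, as lens spaces show. Theorem \ref{main.thm} limits which quotients can appear. For instance, the fundamental group of a 3-dimensional dual complex has at most $30$ elements, and $24$ is attained. Brown \cite{Brown} conjectured that the lens spaces $L(p,k)$ do not come from 4-folds for large primes $p$. We get that for $p>29$ they do not come from pairs of any dimension.

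Both parts follow from a statement about group actions.

\begin{thm}\label{orbit.thm}
Let a finite group $G$ act on a logCY pair $(X,\Delta)$, and assume that $\dim\DMR(X,\Delta)=n-1\geq 0$.
\begin{enumerate}
\item There is a divisorial log canonical place whose $G$-orbit has at most $2^{n+1}-2$ elements.
\item $G$ acts on $\DMR(X,\Delta)$ through a group of order at most $\prod_{i=1}^n(2^{i+1}-2)$.
\end{enumerate}
\end{thm}

These bounds are sharp for $n\leq 2$. For large $n$ we expect much smaller ones. The examples of \cite{KX, Brown} with nontrivial fundamental group are finite quotients of simple normal crossing pairs of Fano type. In this setting a different method replaces the exponential bound by a nearly linear one for the orders of elements.

\begin{thm}\label{snc.thm}
Let $(Y,B)$ be a simple normal crossing logCY pair of dimension $d$, where $B$ is reduced and is the support of an effective ample divisor. Assume that $\dim\D(B)\geq 2$. Let $(X,\Delta)$ be the quotient of $(Y,B)$ by a finite group $G$.
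\begin{enumerate}
\item The order $m$ of any element of $\pi_1\bigl(\DMR(X,\Delta)\bigr)$ satisfies $m\leq 4d(1+\log m)$. Thus $m=O(d\log d)$.
\item If $G$ acts freely on $\D(B)$, then $\pi_1\bigl(\DMR(X,\Delta)\bigr)$ has order $O\bigl((d\log d)^3\bigr)$.
\end{enumerate}
\end{thm}

In Section \ref{sec.examples} we find elements of order at least $c\,d\log\log d$ and groups of order at least $d^{1+c}$, for some $c>0$. So (1) is optimal up to the logarithm, and the true growth in (2) is polynomial. We have not been able to settle the general case.

\begin{ques}
Is the order of $\pi_1\bigl(\DMR(X,\Delta)\bigr)$ in Theorem \ref{main.thm} bounded by a polynomial in $n$?
\end{ques}

The main difficulty in extending Theorem \ref{snc.thm} is that we do not control the contribution of a singular fixed point to the holomorphic Lefschetz formula.

\begin{say}[Outline of the proofs]
The number $2^{n+1}-2$ comes from an argument of Minkowski and Voronoi. If two shortest vectors of a lattice are distinct and congruent modulo $2$, their midpoint is a shorter lattice vector, hence zero. In our case $G$ need not act on any lattice of rank $n$; see Example \ref{dp5.exmp}. In place of lattice vectors we use certain piecewise linear functions on the cone over the dual complex. The key technical result, Proposition \ref{integral.prop}, says that these have midpoints.

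These functions are modeled on tropicalized theta functions \cite{GHK} and on the valuatively independent bases of Blum and Liu \cite{BL}. Our construction is separate from theirs. It rests on Koll\'ar's $\p^1$-links and uses only $\q$-linear systems, which is why $\dim X$ plays no role.

For Theorem \ref{snc.thm} we count the deformations of equivariant rational curves, in the spirit of orbifold bend and break \cite{CT, LZ}. The count shows that there is no cancellation in the holomorphic Lefschetz formula.
\end{say}

\section{Reduction steps}

\begin{say}[The cone of log canonical places]\label{cone.say}
Let $C$ be the set of quasi-monomial valuations of log discrepancy $0$. It is the cone over $\DMR(X,\Delta)$. A dlt modification $(Y,\Delta_Y)$ divides $C$ into simplicial cones, one for each stratum of $\Delta_Y^{=1}$. The coordinates on such a cone are the weights of the divisors through the stratum.

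By \cite[4.37, 4.40]{Kol}, every maximal cone has dimension $n$, any two of them are joined by a chain of adjacent ones, and each cone of dimension $n-1$ lies in at most two. So an automorphism of $(Y,\Delta_Y)$ that fixes a maximal cone pointwise acts trivially on $C$.

The value group $\Lambda_w\subset\r$ of $w\in C$ is generated by the coordinates of $w$. Call $w$ {\it generic} if $\Lambda_w\cong\z^n$. Generic points are dense in $C$. A rational linear form has integer coefficients iff its value at one generic point $w$ is in $\Lambda_w$.
\end{say}

We need the relative version of Koll\'ar's theorem on $\p^1$-links.

\begin{thm}\cite[4.36, 4.40]{Kol}\label{link.thm}
Let $(Y,\Delta_Y)$ be dlt with $K_Y+\Delta_Y\simq 0$, and let $\pi:Y\to S$ be a projective morphism with connected fibers. Let $V$ be a minimal stratum and $V'$ a stratum such that $\pi(V)\subset\pi(V')$. Then there are minimal strata $V=V_0,\dots,V_r$ with $V_r\subset V'$, in which consecutive ones are linked in the following sense. There is a stratum $W$ (possibly $Y$ itself) such that $\pi(W)=\pi(V_{i-1})=\pi(V_i)$ and $(W,\diffg_W\Delta_Y)$ is plt with reduced boundary $V_{i-1}\sqcup V_i$. \qed
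\end{thm}

The next lemma says that integrality passes through a link. Its second step is close to the study of 1-dimensional strata in \cite[Sec.4]{NXY}.

\begin{lem}\label{link.lem}
In the above setting, assume that $Y$ is $\q$-factorial and that $V_1,V_2\subset W$ are linked. Write $\Delta_Y^{=1}=\sum B_i$ and let $P=\sum p_iB_i$ be a numerically $\pi$-trivial $\q$-divisor. If $p_i\in\z$ for every $B_i\supset V_1$, then $p_i\in\z$ for every $B_i\supset V_2$.
\end{lem}

Proof. {\it Step 1.} Write $\diffg_W\Delta_Y=V_1+V_2+\Gamma$. On a small $\q$-factorialization of $W$, run a $(K_W+V_2+\Gamma)$-MMP with scaling over $\pi(W)$. This divisor is $\q$-linearly equivalent to $-V_1$, so by \cite{BCHM} the program ends with a Fano contraction $W'\to T$.

Each step is crepant for $(W,V_1+V_2+\Gamma)$, which has only two log canonical places. Hence $V_1$ and $V_2$ stay disjoint. Every extremal ray is positive on $V_1$, so neither divisor is contracted and $V_2\to T$ is finite. Thus a general fiber $\ell$ of $W'\to T$ is a rational curve, with $(V_1\cdot\ell)=(V_2\cdot\ell)=1$ and $(\Gamma\cdot\ell)=0$.

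The map $W\dashrightarrow W'$ is a birational contraction, and $\ell$ avoids any given subset of codimension $2$. So we can view $\ell$ as a curve in the smooth locus of $W$ that is contracted by $\pi$. It meets $V_1$ and $V_2$ at points where $(Y,\Delta_Y)$ has simple normal crossings.

{\it Step 2.} We claim that each $B_i$ is Cartier at every other point $y\in\ell$. Let $p:\tilde Y\to Y$ be the index 1 cover of $B_i$ near $y$. It is quasi-\'etale and $p^{-1}(y)$ is one point. The pull-back of $(Y,\Delta_Y)$ is dlt and $p$ is \'etale at the generic point of each stratum. Therefore $\tilde W:=p^{-1}(W)$ is a disjoint union of strata, hence normal.

Near $y$ the different on $W$ is zero, so $K_{\tilde W}+\diffg_{\tilde W}=p^*K_W$. Differents are effective, so $\tilde W\to W$ has no ramification divisor. By purity it is \'etale over $y$. Thus $\deg p=1$, proving the claim.

{\it Step 3.} Let $B_{i_1}$ and $B_{i_2}$ be the divisors that cut out $V_1$ and $V_2$ on $W$. Then
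$$
0=(P\cdot\ell)=p_{i_1}+p_{i_2}+\sum_{B_i\supset W}p_i\,(B_i\cdot\ell).
$$
The intersection numbers are integers by Step 2, so $p_{i_2}\in\z$. \qed

\begin{say}[Fano models]\label{fano.say}
Let $G$ act on a logCY pair $(X,\Delta)$. The quotient $X/G$ with its crepant boundary is logCY. Apply \cite[Thm.49]{KX} to a $\q$-factorial dlt modification of it. We get a crepant birational logCY pair $(\bar X,\bar\Delta)$ and a morphism $\bar X\to Z$ with properties (1--3) below. Moreover, every prime divisor on $\bar X$ is either a divisor on $X/G$ or a log canonical place.

Take the normalization of $\bar X$ in $\c(X)$. By the last property its crepant boundary is effective. Replacing $X$ by this normalization changes neither $C$ nor the $G$-action on it. So we may assume that there is a $G$-invariant projective morphism $q:X\to Z$ such that
\begin{enumerate}
\item $B:=\Delta^{=1}$ is the support of an effective, $G$-invariant, $q$-ample Cartier divisor $L$,
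\item $(X,\Delta)$ is klt outside $B$, and
\item every log canonical center dominates $Z$.
\end{enumerate}
From now on only the generic fiber of $q$ matters. We set $k:=\c(Z)$ and shrink $Z$ whenever convenient. Sections are taken on the generic fiber, and ampleness and the MMP are understood over $Z$.
\end{say}

The following is the usual tie breaking argument.

\begin{lem}\label{fixed.lem}
In the setting of Paragraph \ref{fano.say}, let $H\subset G$ be a subgroup that preserves a log canonical center $W$. Then $H$ fixes a divisorial log canonical place.
\end{lem}

Proof. Let $(X',\Delta')$ be the quotient by $H$, and let $L'$ be the $\q$-divisor whose pull-back is $L$. Shrink $X'$ to an affine neighborhood of the generic point of the image of $W$, so that every log canonical center contains this point.

Take a log resolution $\mu$, and let $E_i$ be its exceptional divisors together with the components of $\Delta'$. We can choose $\mu$ and rational numbers $e_i>0$ such that $-\sum e_iE_i$ is ample and the positive numbers $\ord_{E_i}(L')/e_i$, for $E_i$ a log canonical place, are distinct. Let $c$ be the smallest of them, attained at $E_0$. Choose a general effective $A'\simq-\sum e_iE_i$ and set $A:=\mu_*(A'+\sum e_iE_i)$. For $0<\epsilon\ll1$ the pair
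$$
\bigl(X',\Delta'-\epsilon L'+\epsilon cA\bigr)
$$
is log canonical, and $E_0$ is its only divisorial log canonical place.

The crepant pull-back of this pair to $X$ has effective boundary. Its divisorial log canonical places are the finitely many divisors over $E_0$. On a log resolution they are therefore pairwise disjoint, and the image of each contains $W$. By the connectedness theorem \cite[5.48]{KM} there is only one of them, so it is fixed by $H$. \qed

\section{Pole functions}

In this section $(X,\Delta)$ is as in Paragraph \ref{fano.say} and $n\geq 1$.

\begin{defn}
Let $R$ be the ring of regular functions on the generic fiber of $X\setminus B\to Z$. For $0\neq F\in R$ define $\phi_F:C\to\r$ by $\phi_F(w):=-w(F)$. A {\it pole function} is a function of the form $\frac1a\phi_F$, where $a$ is a positive integer. The set $\PP$ of pole functions is closed under sums and positive rational multiples, and $G$ acts on it. We call $\phi\in\PP$ {\it integral} if $\phi(w)\in\Lambda_w$ for every $w\in C$. The {\it degree} of $\phi$ is
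$$
\deg\phi:=\max_{0\neq w\in C}\ \frac{\phi(w)}{w(L)}.
$$
Since $X$ is normal, the maximum is attained at a component of $B$. Hence the degree is rational, and it is positive unless $\phi=0$. The degrees of the integral pole functions form a discrete set.
\end{defn}

\begin{say}[Models]\label{models.say}
By a {\it model} we mean a $\q$-factorial dlt modification $(Y,\Delta_Y)\to(X,\Delta)$ that extracts only log canonical places. Then $\Delta_Y^{=1}=\sum B_i$ is the preimage of $B$. Every pole function is convex and rational piecewise linear on each cone of a model.

For small $\epsilon>0$ the pair $(X,\Delta-\epsilon L)$ is klt and log Fano, and its crepant boundary on $Y$ is effective. So $Y$ is of Fano type. By \cite{BCHM} we can run the MMP for any divisor on $Y$, and multigraded section rings on $Y$ are finitely generated.

A model is {\it adapted} to $\phi=\frac1a\phi_F$ if the closure $N$ of the zero divisor of $F$ on $Y\setminus\Delta_Y^{=1}$ contains no stratum. In this case $\phi$ is linear on each cone, and
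$$
P:=\sum\phi(\ord_{B_i})B_i\simq\tfrac1aN.
$$
For sufficiently divisible $j$, the nonzero sections of $jP$ are the functions $F'\in R$ with $\phi_{F'}\leq j\phi$. Equality holds at $w\in C$ iff the section does not vanish on the center of $w$.

Adapted models exist, and we can require a given divisorial log canonical place to be one of the $B_i$. Indeed, take a log resolution of $\Delta$ and $\operatorname{div}F$ that contains the given place. Then contract the exceptional divisors of positive log discrepancy by an MMP over $X$, as in \cite[1.35]{Kol}. This MMP is an isomorphism at the generic point of every stratum.
\end{say}

The next lemma is a simple case of the Lipschitz estimates of \cite{BFJ}.

\begin{lem}\label{slope.lem}
Fix a maximal cone $\sigma$ of a model and a number $c>0$. The coefficients of the linear pieces of $\phi|_\sigma$ are bounded, uniformly for all $\phi\in\PP$ with $\deg\phi\leq c$.
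\end{lem}

Proof. Let $V$ be the stratum of $\sigma$. Choose local equations $x_1,\dots,x_n$ of the divisors through $V$, and functions $x_{n+1},\dots,x_r$ that restrict to a transcendence basis of $k(V)/k$. Each $u\in\sigma$ restricts to the monomial valuation of $k(x_1,\dots,x_r)$ with weights $(u_1,\dots,u_n,0,\dots,0)$.

Write $\phi=\frac1a\phi_F$. On the normalization of $\p^r_k$ in $k(X)$, the poles of $F$ are bounded by $a$ times a fixed divisor. Clearing the denominators of the characteristic polynomial of $F$ gives a relation $\sum_ic_iF^i=0$. Here the $c_i\in k[x_1,\dots,x_r]$ have degree at most $Ma$, with $M$ independent of $\phi$.

For generic $u\in\sigma$, two nonzero terms of this relation have the same value. So $(j-i)\,u(F)=u(c_i)-u(c_j)$ for some $i\neq j$. Since $u_1,\dots,u_n$ are linearly independent over $\q$, the coefficients of the linear piece of $\phi$ at $u$ have absolute value at most $M$. \qed

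\begin{defn}
Fix a generic $v\in C$. We say that $\phi\in\PP$ is {\it rigid} at $w\in C$ if every $\psi\in\PP$ with $\psi\leq\phi$ and $\psi(v)=\phi(v)$ also satisfies $\psi(w)=\phi(w)$. Note that every such $\psi$ is then rigid at $w$ as well.
\end{defn}

\begin{lem}\label{cut.lem}
Let $\phi\in\PP$ and let $w=\ord_E\in C$ be divisorial. There is a $\psi\in\PP$ with $\psi\leq\phi$ and $\psi(v)=\phi(v)$ that is rigid at $w$.
\end{lem}

Proof. We need to show that $\psi(w)$ attains its minimum among the $\psi\leq\phi$ with $\psi(v)=\phi(v)$. Take an adapted model $Y$ on which $E$ is a divisor, and let $V$ be the center of $v$.

If $V\subset E$, then $w$ lies in the cone that contains $v$ in its interior. On this cone $\phi$ is linear and $\psi$ is convex, so they agree and there is nothing to prove.

Otherwise, rescale $\phi$ so that $P$ is Cartier and choose finitely many homogeneous generators of
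$$
\bigoplus_{a,b\geq0}H^0\bigl(Y,\o_Y(aP-bE)\bigr).
$$
There are no nonzero elements with $a=0<b$. Consider the generators with $a>0$ that do not vanish on $V$, and let $F'$ be one with $b/a$ maximal. Any homogeneous element that does not vanish on $V$ involves a monomial in the generators that does not vanish on $V$, so its ratio is at most $b/a$. Thus $\psi=\frac1a\phi_{F'}$ gives the minimum. \qed

\begin{lem}\label{rigid.lem}
Assume that $\phi\in\PP$ is rigid at $w\neq 0$. Then $w$ is a limit of generic points $u$ such that, for every rational $c>0$,
$$
c\phi(u)\in\Lambda_u\quad\Longleftrightarrow\quad c\phi(v)\in\Lambda_v.
$$
\end{lem}

Proof. Take an adapted model $Y$ and run the $P$-MMP. It is an MMP for the dlt pair $(Y,\Delta_Y+\epsilon N)$. The contracted curves lie in $N$, so each step is an isomorphism at the generic point of every stratum. We end with a $\q$-factorial dlt pair $(Y',\Delta')$ that has the same cones as $Y$. The transform $P'$ of $P$ is semi-ample, and its multiples have the same sections as those of $P$. Let $\pi:Y'\to S$ be the morphism with connected fibers defined by $P'$.

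Let $V$ and $V'$ be the centers of $v$ and $w$ on $Y'$. If $\pi(V)\not\subset\pi(V')$, then some section $F'$ of a multiple $jP'$ vanishes on $V'$ but not on $V$. Then $\frac1j\phi_{F'}$ contradicts rigidity. So $\pi(V)\subset\pi(V')$.

By Theorem \ref{link.thm}, a chain of links joins $V$ to a minimal stratum $V_r\subset V'$. By Lemma \ref{link.lem}, applied in both directions, $c\phi$ has integer coefficients on the cone of $V$ iff it has integer coefficients on the cone of $V_r$. The latter cone contains $w$, and any generic $u$ in it works. \qed

\begin{prop}\label{integral.prop}
Let $\phi\in\PP$ and let $v$ be a generic point such that $0\neq\phi(v)\in\Lambda_v$. Then there is an integral $\theta\in\PP$ such that $\theta\leq\phi$ and $\theta(u)\neq0$ for every generic $u$.
\end{prop}

Proof. Let $w_1,w_2,\dots$ be the divisorial log canonical places. They generate the rational rays of $C$. By Lemma \ref{cut.lem} there is a sequence $\phi\geq\phi_1\geq\phi_2\geq\cdots$ in $\PP$ such that $\phi_j(v)=\phi(v)$ and $\phi_j$ is rigid at $w_j$. For $j\geq i$, the function $\phi_j$ is rigid at $w_i$ and $\phi_j(w_i)=\phi_i(w_i)$. Set $\theta:=\lim\phi_j$. We show that the sequence stabilizes.

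Fix a model and a maximal cone $\sigma$ of it. By Lemma \ref{slope.lem} the $\phi_j$ are uniformly Lipschitz on $\sigma$. So $\theta|_\sigma$ is continuous, and only finitely many linear forms with integer coefficients occur as pieces of the $\phi_j|_\sigma$.

Let $w_i$ be in the interior of $\sigma$ and let $j\geq i$. By Lemma \ref{rigid.lem}, some linear piece $\lambda$ of $\phi_j|_\sigma$ has integer coefficients and satisfies $\lambda(w_i)=\phi_j(w_i)$. By convexity $\lambda\leq\phi_j$ on $\sigma$. The same $\lambda$ occurs for infinitely many $j$, so $\lambda\leq\theta$ on $\sigma$ and $\lambda(w_i)=\theta(w_i)$. Rational rays are dense, hence $\theta|_\sigma$ is the maximum of finitely many linear forms with integer coefficients.

The domains of linearity of $\theta$ in the maximal cones are thus spanned by finitely many of the $w_i$. For $j\gg1$ we have $\phi_j=\theta$ at these points, and then $\phi_j\leq\theta$ by convexity. So $\theta=\phi_j$ for $j\gg1$. In particular $\theta$ is an integral pole function that is rigid at every $w_i$.

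Finally, if $\theta$ vanishes at a generic point, then it vanishes on an open set, and so near some $w_i$. Lemma \ref{rigid.lem} then gives $c\theta(v)\in\Lambda_v$ for all rational $c>0$. This is impossible since $\theta(v)\neq0$. \qed

\section{Small orbits}

\begin{say}[Proof of (\ref{orbit.thm}.1)]
We may assume that $(X,\Delta)$ is as in Paragraph \ref{fano.say}. Call $\phi\in\PP$ {\it admissible} if $0\neq\phi(v)\in\Lambda_v$ for some generic $v$. For example, $\phi_F$ is admissible whenever $F\in R$ has a pole. By Proposition \ref{integral.prop}, every admissible function is bounded below by an integral admissible one. So the degrees of the admissible functions have a minimum $t>0$.

\medskip
{\it Step 1.} Let $\phi=\frac1a\phi_F$ have degree at most $t$. Replacing $F$ by a power, we may assume that $at\in\z$, and then $F$ is a section of $\o_X(atL)$. Let $\Sigma(\phi)$ be the finite set of log canonical centers of $(X,\Delta)$ on which this section does not vanish. The center of $0\neq w\in C$ is in $\Sigma(\phi)$ iff $\phi(w)=t\,w(L)$. Hence $\Sigma(\phi)$ is nonempty iff $\deg\phi=t$. Also, $\psi\leq\phi$ implies $\Sigma(\psi)\subset\Sigma(\phi)$, and
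$$
\Sigma\bigl(\tfrac12(\phi+\psi)\bigr)=\Sigma(\phi)\cap\Sigma(\psi).
$$
Choose an admissible $\theta$ of degree $t$ for which $\Sigma(\theta)$ has the fewest elements. By Proposition \ref{integral.prop} we may assume that $0\neq\theta(v)\in\Lambda_v$ for {\it every} generic $v$.

\medskip
{\it Step 2.} Let $W$ be a minimal element of $\Sigma(\theta)$. We claim that $\Sigma(\theta)$ is exactly the set of centers that contain $W$. It clearly includes these.

Write $\theta=\frac1a\phi_F$ as above, and let $T$ be the union of the centers that do not contain $W$. By \cite[4.41]{Kol}, $W\cap T$ is a union of centers properly contained in $W$. So the section $F$ vanishes on it. Since $L$ is ample, for some $j$ we can write $F^j=F_1+F_2$, where the $F_i$ are sections of $\o_X(jatL)$, $F_1$ vanishes on $T$, and $F_2$ vanishes on $W$.

Pick $w\in C$ with center $W$. Then $w(F_2)>w(F^j)$, and the same holds for a generic $v$ near $w$. So $\psi:=\frac1{ja}\phi_{F_1}$ satisfies $\psi(v)=\theta(v)$. It is thus admissible, of degree $t$, and every element of $\Sigma(\psi)$ contains $W$. The claim follows from the choice of $\theta$.

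\medskip
{\it Step 3.} Fix a generic $v$. For $g\in G$ set $m_g:=(g\theta)(v)$, a nonzero element of $\Lambda_v\cong\z^n$. The function $\frac12g\theta$ has degree $t/2$, so it is not admissible. Hence $m_g\notin2\Lambda_v$.

Suppose that $gW\neq hW$ and $m_g\equiv m_h\bmod 2\Lambda_v$. By Step 2, the set $\Sigma(g\theta)\cap\Sigma(h\theta)$ has fewer elements than $\Sigma(\theta)$. So $\frac12(g\theta+h\theta)$ is not admissible. Its value at $v$ lies in $\Lambda_v$, so this value is $0$. That is, $m_h=-m_g$.

Three nonzero numbers cannot be pairwise opposite. So each of the $2^n-1$ nonzero classes of $\Lambda_v/2\Lambda_v$ accounts for at most two translates of $W$. The stabilizer of $W$ therefore has index at most $2^{n+1}-2$. By Lemma \ref{fixed.lem} it fixes a divisorial log canonical place. \qed
\end{say}

\begin{say}[Proof of (\ref{orbit.thm}.2)]
We use induction on $n$. For $n=1$ the dual complex has at most two points. For $n\geq2$, let $E$ be the place given by (\ref{orbit.thm}.1) and let $G_E$ be its stabilizer. Take a $G$-equivariant dlt modification $(Y,\Delta_Y)$ on which $E$ is a divisor.

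The group $G_E$ acts on the logCY pair $(E,\diffg_E\Delta_Y)$. Its dual complex is the link of the vertex $[E]$ and has dimension $n-2$. An element that acts trivially on the link fixes a maximal cone pointwise, so it acts trivially on $C$ by Paragraph \ref{cone.say}. Now apply the induction hypothesis to $G_E$. \qed
\end{say}

\begin{say}[Proof of Theorem \ref{main.thm}]
The group $\pi_1\bigl(\DMR(X,\Delta)\bigr)$ is finite. By \cite[Thm.2]{KX} it is the Galois group of a quasi-\'etale cover $(\tilde X,\tilde\Delta)$ whose dual complex is the universal cover of $\DMR(X,\Delta)$. It acts freely on this complex, so (1) follows from (\ref{orbit.thm}.1).

For (2), let $\tilde X\to X$ be any quasi-\'etale Galois cover, with group $G$. The 0-dimensional strata are smooth points of $X$, so the cover is \'etale over them. Hence $G$ permutes the maximal cones of $(\tilde X,\tilde\Delta)$ freely. By (\ref{orbit.thm}.2) we get $|G|<\prod_{i=1}^n2^{i+1}=2^{n(n+3)/2}$. \qed
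\end{say}

\section{Quotients of simple normal crossing pairs}

Let $(Y,B)$ and $G$ be as in Theorem \ref{snc.thm}. Fix a $G$-invariant, effective, very ample divisor $L$ with support $B$. The pair $(Y,B-\epsilon L)$ is klt and log Fano, so $Y$ is rationally connected \cite{Zhang}. In particular $\pi_1(Y)=1$ and $H^i(Y,\o_Y)=0$ for $i>0$.

If $g\in G$ has no fixed point on $\D(B)$, then it preserves no stratum, so it has no fixed point on $B$. Its fixed locus is then finite, since $Y\setminus B$ is affine.

\begin{defn}
Let $y$ be an isolated fixed point of $g$. Write the eigenvalues of $dg_y$ as $e^{2\pi\sqrt{-1}\alpha_i}$ with $0<\alpha_i<1$. The {\it age} of $g$ at $y$ is $\age(y):=\sum\alpha_i$.
\end{defn}

\begin{prop}\label{age.prop}
If $g\in G$ has no fixed point on $B$, then it has the same age at all of its fixed points.
\end{prop}

Proof. Let $r$ be the order of $g$, and let $g$ act on $\p^1$ by $z\mapsto\zeta z$, where $\zeta=e^{2\pi\sqrt{-1}/r}$. Let $y,y'$ be distinct fixed points. Tian and Zong \cite{TZ} prove that, for a cyclic group acting on a smooth, projective, rationally connected variety, any two fixed points are joined by an equivariant rational curve. So there is an equivariant $f:\p^1\to Y$ with $f(0)=y$ and $f(\infty)=y'$. Set $b:=\frac1r\deg f^*B$. We estimate the dimension at $f$ of the scheme $\mathcal H$ of equivariant maps in two ways.

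The invariant sections of $f^*T_Y$ form a vector bundle $\mathcal E$ of rank $d$ on $\p^1/\langle g\rangle\cong\p^1$. The pull-back of $\mathcal E$ is a subsheaf of $f^*T_Y$. Its colength is $r\age(y)$ at $0$ and $r(d-\age(y'))$ at $\infty$. Since $\deg f^*T_Y=rb$, deformation theory gives
$$
\dim_f\mathcal H\geq\chi(\mathcal E)=b+\age(y')-\age(y).
\eqno{(\ref{age.prop}.1)}
$$

The invariant effective divisors of degree $rb$ on $\p^1\setminus\{0,\infty\}$ form a family of dimension $b$. We claim that, for each such divisor $E$, only finitely many equivariant maps $h$ satisfy $h^*B=E$.

View the sections of $\o_Y(L)$ as functions on $Y\setminus B$. Choose a basis $1=x_0,x_1,\dots,x_N$ with $x_i\circ g=\chi_ix_i$, and choose $c$ such that $L\leq cB$. Then $h$ is determined by the functions $s_i:=x_i\circ h\in H^0\bigl(\p^1,\o(cE)\bigr)$. They satisfy
$$
s_i(\zeta z)=\chi_is_i(z)\quad\mbox{and}\quad Q(1,s_1,\dots,s_N)=0
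$$
for every homogeneous equation $Q$ of $Y\subset\p^N$. These conditions define a closed subset of the affine space $H^0\bigl(\p^1,\o(cE)\bigr)^N$.

If this subset is infinite, its projective closure has a point at infinity. That point gives an equivariant morphism
$$
(0:s_1:\cdots:s_N):\p^1\to Y\cap(x_0=0)=B.
$$
The image of $0$ is a fixed point on $B$, a contradiction. This proves the claim, so $\dim_f\mathcal H\leq b$.

Comparing with (\ref{age.prop}.1) gives $\age(y')\leq\age(y)$. Equality follows by symmetry. \qed

\begin{prop}\label{det.prop}
If $g\in G$ has no fixed point on $B$, then it has a fixed point on $Y$, and $\det(1-dg_y)\geq1$ at every fixed point $y$.
\end{prop}

Proof. The holomorphic Lefschetz formula \cite{AB} for $\o_Y$ says that
$$
\sum_{g(y)=y}\frac1{\det(1-dg_y)}=1.
$$
For $0<\alpha<1$ the argument of $1-e^{2\pi\sqrt{-1}\alpha}$ is $\pi(\alpha-\frac12)$. By Proposition \ref{age.prop}, all the terms of the sum have the same argument. So they are positive and at most $1$. \qed

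\medskip
It remains to turn this inequality into a bound on the order.

\begin{lem}\label{roots.lem}
Let $m\geq2$ and let $\lambda_1,\dots,\lambda_d$ be roots of unity such that $\prod_i|1-\lambda_i^j|\geq1$ whenever $m\nmid j$. Then $m\leq4dH_m$, where $H_m=1+\frac12+\cdots+\frac1m$.
\end{lem}

Proof. The order of each $\lambda_i$ is divisible by $m$. Let $M$ be a common multiple of these orders. For a function $u$ on $\z/M$ set $\langle u\rangle:=\frac1M\sum_{m\nmid j}u(j)$. If $\xi^M=1$, then
$$
\langle\xi^j\rangle={\bf 1}(\xi=1)-\tfrac1m{\bf 1}(\xi^m=1).
$$
For $0<\rho<1$ and $|z|=1$ we have $\log|1-\rho z|=-\sum_{a\geq1}\frac{\rho^a}{2a}(z^a+z^{-a})$. Therefore
$$
\Bigl\langle(1+\lambda_1^{-j})\sum_i\log|1-\rho\lambda_i^j|\Bigr\rangle
=\sum_{\nu\in\{1,\lambda_1^{-1}\}}\ \sum_{i=1}^d\bigl(S(\nu,\lambda_i)+S(\nu,\lambda_i^{-1})\bigr),
\eqno{(\ref{roots.lem}.1)}
$$
where
$$
S(\nu,\lambda):=\sum_{a\geq1}\frac{\rho^a}{2a}\Bigl(\tfrac1m{\bf 1}\bigl((\nu\lambda^a)^m=1\bigr)-{\bf 1}(\nu\lambda^a=1)\Bigr).
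$$

The $a$ with $(\nu\lambda^a)^m=1$ form an arithmetic progression, possibly empty. Since $m$ divides the order of $\lambda$, the equality $\nu\lambda^a=1$ holds at every $m$-th term of it. The weights $\rho^a/2a$ decrease, so a block of $m$ consecutive terms that starts with such a term contributes at most $0$. There are fewer than $m$ terms before the first block, and they contribute at most $H_m/2m$. Thus $S(\nu,\lambda)\leq H_m/2m$.

For $S(\lambda_1^{-1},\lambda_1)$ the first block starts at $a=1$, and it contributes at most $H_m/2m-\rho/2$. So the right side of (\ref{roots.lem}.1) is at most $2dH_m/m-\rho/2$. As $\rho\to1$, the real part of the left side has a nonnegative limit by assumption. \qed

\begin{say}[Proof of (\ref{snc.thm}.1)]
Since $\pi_1(Y)=1$, the complex $\D(B)$ is simply connected by \cite[Thm.2]{KX}. We have $\DMR(X,\Delta)=\D(B)/G$. By \cite{Arm} its fundamental group is $G/G_0$, where $G_0$ is generated by the elements that have a fixed point on $\D(B)$.

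Let $g\in G$ have order $m\geq2$ in $G/G_0$. If $m\nmid j$, then $g^j$ has no fixed point on $B$. By Proposition \ref{det.prop}, $g$ has a fixed point $y$, and the eigenvalues of $dg_y$ satisfy the assumption of Lemma \ref{roots.lem}. Finally, $H_m\leq1+\log m$. \qed
\end{say}

For the order of the group we adapt the classical proof that $(\z/p)^2$ cannot act freely on a sphere. We do not need to know that $\D(B)$ is a sphere.

\begin{lem}\label{smith.lem}
If $G$ acts freely on $\D(B)$, then every abelian subgroup of $G$ is cyclic.
\end{lem}

Proof. Otherwise $G$ contains $A=A_1\times A_2$ with $A_i\cong\z/p$. We use equivariant cohomology with $\f_p$-coefficients.

Let $C$ be the cone over $\D(B)$, and set $C^*:=C\setminus\{0\}$. Fix an invariant metric on $Y$ and $0<\epsilon\ll1$. Send $y\in Y$ to the point with coordinates $\max\{0,\epsilon-\operatorname{dist}(y,B_i)\}$ in the cone of the nearby stratum. This gives an equivariant map $(Y,B)\to(C,C^*)$ and a commutative diagram
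$$
\begin{array}{ccccc}
H^d(C,C^*)&\longleftarrow&H^d_A(C,C^*)&\stackrel{\alpha}{\longrightarrow}&H^d_A(C)=H^d(A)\\
\downarrow&&\downarrow&&\downarrow{\scriptstyle\gamma}\\
H^d(Y,B)&\stackrel{\beta}{\longleftarrow}&H^d_A(Y,B)&\longrightarrow&H^d_A(Y).
\end{array}
$$
The map $\alpha$ is surjective because $H^d_A(C^*)=H^d(\D(B)/A)=0$. Since $Y\setminus B$ is smooth and affine, $H^i(Y,B)=0$ for $i<d$, so $\beta$ is injective. By Paragraph \ref{cone.say}, $H^d(C,C^*)=H^{d-1}(\D(B))$ has dimension at most $1$. Hence $\gamma$ has rank at most $1$.

On the other hand, each $A_i$ has a fixed point on $Y$ by Proposition \ref{det.prop}. So the surjection $H^d(A)\to H^d(A_1)\oplus H^d(A_2)\cong\f_p^2$ factors through $\gamma$, a contradiction. \qed

\begin{say}[Proof of (\ref{snc.thm}.2)]
Here the fundamental group is $G$. Let $\mu=O(d\log d)$ be the largest order of an element. Finite groups whose abelian subgroups are all cyclic were classified by Zassenhaus and Suzuki; see \cite[Chap.6]{Wolf}. Such a group has a subgroup of universally bounded index of the form $M$ or $M\times{\rm SL}_2(\f_p)$, where $M$ is metacyclic and, in the second case, $p\nmid|M|$.

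In the first case $|M|\leq\mu^2$. In the second case the elements of $M$ have order at most $\mu/p$, so the subgroup has order at most $p^3(\mu/p)^2\leq\mu^3$. \qed
\end{say}

\section{Examples}\label{sec.examples}

\begin{exmp}
A finite group $G\subset{\rm GL}_d(\z)$ preserves some smooth projective fan \cite{CHS}. For $d\geq3$ the corresponding toric pair $(Y,B)$ satisfies the assumptions of Theorem \ref{snc.thm}. The complex $\D(B)$ is the sphere in $\r^d$. If $d\geq3$ and $G$ acts freely on it, then the dual complex of the quotient has fundamental group $G$.

The symmetry group of the hexagonal lattice gives equality in both parts of Theorem \ref{orbit.thm} for $n=2$. The $24$ units of the Hurwitz quaternions act freely on ${\mathbb S}^3$, while (\ref{main.thm}.1) gives the bound $30$.

Multiplication by a primitive $m$-th root of unity $\zeta_m$ on $\z[\zeta_m]$ gives a free action of $\z/m$ with $d=\varphi(m)$. If $m$ is the product of all primes up to some bound, then $m\geq c\,d\log\log d$.
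\end{exmp}

\begin{exmp}
Let $p\equiv1\bmod 2^s$ be a prime and let $K\subset\q(\zeta_p)$ be the subfield of index $2^s$. Form the cyclic algebra over $K$ generated by $\q(\zeta_p)$ and an element $b$, where $b^{2^s}=-1$ and conjugation by $b$ generates the Galois group of $\q(\zeta_p)/K$. Its Brauer class has order at most $2$, hence index at most $2$. So it has a module of dimension $d=2(p-1)$ over $\q$.

The group $G=\langle\zeta_p,b\rangle$ has order $2^{s+1}p$. Its elements of prime order are $-1$ and the nontrivial powers of $\zeta_p$, so it acts freely on the sphere. By Linnik's theorem we can choose $p$ with $2^s\geq p^c$ for an absolute constant $c>0$. Thus, after decreasing $c$, we have $|G|\geq d^{1+c}$ for infinitely many $d$.
\end{exmp}

\begin{exmp}\label{dp5.exmp}
The group $\z/5$ rotates an anticanonical pentagon of lines on the Del Pezzo surface of degree $5$. Brown \cite{Brown} uses the square of this pair to realize $L(5,1)$ and $L(5,2)$ as dual complexes. Since ${\rm GL}_2(\z)$ has no element of order $5$, the action on the pentagon does not come from a lattice of rank $2$. So Theorem \ref{orbit.thm} does not reduce to the classical theory of finite subgroups of ${\rm GL}_n(\z)$.
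\end{exmp}

\end{document}
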